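\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\A{\mathcal{A}}
\def\H{\mathcal{H}}
\def\M{\mathcal{M}}
\def\GP{\mathcal{GP}}
\def\Ev{\mathcal{E}}
\def\Seq{\mathcal{S}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Sph{\mathbb{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The corona problem for a complex Banach space $X$ asks whether the point evaluations are dense in the maximal ideal space of $\A_u(B_X)$, the algebra of uniformly continuous holomorphic functions on the unit ball. We prove that they are nowhere dense whenever $X$ is infinite dimensional and has nontrivial type. This applies to $\ell_p$ ($1<p<\infty$) with any equivalent norm. Moreover, no enlargement of the ball restores the density: a generic homomorphism, in the whole spectrum or in any fiber over an interior point, is not the limit of any bounded net of evaluations on the entire functions of bounded type. Such homomorphisms accumulate, in the Gleason metric, at every interior evaluation. It follows that the corona theorem for bounded holomorphic functions fails on every nonempty bounded open subset of $X$, already for polynomial data.
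\end{abstract}

\title{A dense corona in the maximal ideal space of $\A_u(B_X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Carleson's corona theorem \cite{Car} states that the unit disk is dense in the maximal ideal space of its algebra of bounded holomorphic functions. Cole's Riemann surface (see \cite{Gam}) and Sibony's pseudoconvex domains \cite{Sib} show that this is not a general fact. For the ball of a Banach space, the study of maximal ideal spaces began with Aron, Cole and Gamelin \cite{ACG}. Much of the later work cuts the spectrum into fibers and Gleason parts and finds large sets inside them, usually by taking limits of point evaluations; see \cite{ADLM,AFGM,DLM}. The goal of this article is to show that, for a wide class of spaces, limits of evaluations form only a negligible part of the spectrum.

We first fix some notation. Let $X$ be a complex Banach space with open unit ball $B_X$, dual $X'$ and bidual $X''$. We write $\H^\infty(U)$ for the bounded holomorphic functions on an open set $U\subset X$, $\A_u(B_X)$ for the uniformly continuous holomorphic functions on $B_X$, and $\H_b(X)$ for the entire functions that are bounded on bounded sets. The spectrum $\M(\A)$ of any of these algebras is the set of its nonzero continuous complex homomorphisms, with the topology of pointwise convergence. By restriction, $\M(\A_u(B_X))$ is a compact subset of $\M(\H_b(X))$. For $r>0$ let
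$$
\Ev_r=\overline{\{\delta_x\colon x\in X,\ \|x\|\le r\}}\subset \M(\H_b(X)).
$$
The \emph{corona} of $\A_u(B_X)$ is the open set $\M(\A_u(B_X))\setminus\Ev_1$, and the corona theorem holds when it is empty.

The corona theorem holds for $\A_u(B_X)$ when the polynomials of finite type are dense, as happens for $c_0$. Dimant, Lassalle and Maestre \cite{DLM} point out that the general question is open, even for the $\ell_p$ spaces. The known evidence comes from weaker statements, and it is positive. The cluster value theorem holds for $\A_u(B_{\ell_2})$ and for $\H^\infty(B_{c_0})$ \cite{ACGLM}, and there are further results of this kind, including versions for $\H_b(X)$ \cite{CGMS,JO}. Also, by an application of the Nullstellensatz that goes back to Aron, Cole and Gamelin \cite{ACG,ACG95}, every homomorphism of $\H_b(X)$ is the limit, on polynomials, of some net of evaluations. That argument gives no bound for the net. The corona problem asks for a net in the unit ball, and the weakest form of the problem asks only for a bounded net. We call a homomorphism \emph{remote} if it belongs to none of the sets $\Ev_r$. This notion does not change under equivalent renorming.

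Our main result, Theorem~\ref{thm:main}, concerns every $X$ that has an infinite dimensional complemented subspace of nontrivial type. This class contains all infinite dimensional uniformly convex spaces, hence $\ell_p$, $L_p$ and the Schatten classes for $1<p<\infty$. It also contains the Hardy space $H^1$, the trace class and $\mathcal L(\ell_2)$. We prove that, for such $X$, \emph{the remote homomorphisms form a dense $G_\delta$ subset of $\M(\A_u(B_X))$, and of each fiber over a point of $B_{X''}$.} So the corona is dense, and even the weakest form of the corona theorem is false. Remote homomorphisms occur in the Gleason part of the origin, arbitrarily close to each interior evaluation (Corollary~\ref{cor:gleason}). Furthermore, on every nonempty bounded open set $U\subset X$ there are polynomials $P_1,\dots,P_k$ with
$$
\inf_{x\in U}\sum_{j=1}^k|P_j(x)|>0
$$
for which $\sum_jP_jg_j=1$ has no solution in $\H^\infty(U)$ (Corollary~\ref{cor:domains}).

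Section~\ref{sec:prelim} contains the preliminaries and two general lemmas. In Section~\ref{sec:sphere} we obtain a first obstruction to the corona theorem, valid in a thin neighborhood of the real sphere of $\R^N$. We construct probability measures on the sphere whose moments of degree $d$ are asymptotically polynomials of degree $d$ in a real parameter. Giving the parameter an imaginary value produces a functional that no nearly real point can imitate. Two ideas here are borrowed from other fields. The first is that the highest points of a Gaussian polynomial on a sphere lie near many nondegenerate maxima, as in the theory of spherical spin glasses \cite{ABC,Sub}. The second is the truncation of a likelihood ratio in its Hermite expansion, known from the low-degree method \cite{BHK,KWB}. We prove what we need of both.

In Section~\ref{sec:large} we turn the thin neighborhood into a ball of arbitrarily large radius. The point is that a symmetric tensor of high order, viewed as a matrix, almost commutes with a family of self-adjoint operators. This is the law of large numbers behind the quantum de Finetti theorem \cite{Sto}. We use it to extract, by a polynomial map, an almost real vector from any tensor of bounded norm that satisfies finitely many equations. Section~\ref{sec:corona} transfers the result to Banach spaces and gives the consequences for fibers and Gleason parts. Section~\ref{sec:final} contains some comments and open problems.

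\section{Preliminaries and general results}\label{sec:prelim}

We recall some facts from \cite{ACG}. Continuous polynomials are dense in $\H_b(X)$ and in $\A_u(B_X)$. For $r\ge0$ put $\|f\|_{rB_X}=\sup\{|f(x)|\colon\|x\|\le r\}$, and for $v\in X$ put $\tau_vf=f(\,\cdot+v)$. The \emph{radius} $R(\varphi)$ of $\varphi\in\M(\H_b(X))$ is the least $r$ such that $|\varphi(f)|\le\|f\|_{rB_X}$ for all $f$. We have
$$
\M(\A_u(B_X))=\{\varphi\in\M(\H_b(X))\colon R(\varphi)\le1\}.
$$
Let $\pi(\varphi)=\varphi|_{X'}\in X''$. The \emph{fiber} over $z$ is $\M_z=\{\varphi\in\M(\A_u(B_X))\colon\pi(\varphi)=z\}$. The \emph{Gleason distance} $\|\varphi-\psi\|$ is the distance in the dual of $\A_u(B_X)$, and the \emph{Gleason part} of $\varphi$ is $\GP(\varphi)=\{\psi\colon\|\varphi-\psi\|<2\}$. The canonical extension $f\mapsto\widetilde f$ to the bidual is multiplicative and preserves the supremum on each ball centered at $0$ \cite{DG}. It defines the evaluations $\delta_z$ for $z\in X''$, and $R(\delta_z)=\|z\|$.

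The space $\C^N$ always carries the Euclidean norm. We write $z\cdot w=\sum_jz_jw_j$ for the bilinear product and $\Sph^{N-1}$ for the unit sphere of $\R^N\subset\C^N$. Given a sequence $\mathbf N=(N_n)$ of dimensions, let $\Seq(\mathbf N)$ be the algebra of all sequences $g=(g_n)$, where $g_n$ is a polynomial on $\C^{N_n}$, such that $\deg g:=\sup_n\deg g_n$ is finite and the $g_n$ are uniformly bounded on the unit balls. By the Cauchy inequalities they are then uniformly bounded on balls of any fixed radius. We use the submultiplicative seminorms
$$
|g|_r=\limsup_n\sup_{\|y\|\le r}|g_n(y)|,\qquad |g|_{\Sph}=\limsup_n\sup_{x\in\Sph^{N_n-1}}|g_n(x)|.
$$

Our first lemma shows that finitely many traces can force an operator to have one simple dominant eigenvalue. Here $\|M\|_p$ is the Schatten norm and $\|M\|$ is the operator norm; see \cite{Sim} for the standard facts used.

\begin{lemma}\label{lem:traces}
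Given $r\ge1$ and $\eps>0$, there are integers $L,J\ge3$ with the following property. If $M$ is an operator on $\ell_2$ such that
$$
\|M\|_2\le r\quad\text{and}\quad|\tr M^j-1|\le1/J\quad(3\le j\le J),
$$
then $\|M^L-\Pi\|_1\le\eps$ for some idempotent $\Pi$ of rank one. If, in addition, $M$ is diagonal with entries $(d_n)$, there is $n_0$ such that $|d_{n_0}^L-1|\le2\eps$ and $\sum_{n\ne n_0}|d_n|^L\le\eps$.
\end{lemma}

\begin{proof}
Let $P_k$ be the projection onto the first $k$ coordinates, and let $\K$ be the set of all $M$ with $\|M\|_2\le r$ and
$$
\|M-P_{3k}MP_{3k}\|_3\le2rk^{-1/6}\qquad(k\ge1).
$$
This set is closed and totally bounded for $\|\cdot\|_3$, so it is compact. Every $M$ with $\|M\|_2\le r$ is unitarily equivalent to an element of $\K$. Indeed, the truncation $M_k$ of its singular value expansion to $k$ terms satisfies $\|M-M_k\|_3^3\le r^3k^{-1/2}$. It suffices to apply the Gram--Schmidt process to the list that takes, in turn, a left singular vector, a right singular vector and a basis vector. So we may assume $M\in\K$. By H\"older's inequality, $M\mapsto M^j$ is continuous from $\K$ into the trace class for $j\ge3$.

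Let $\K_0$ be the compact set of those $M\in\K$ with $\tr M^j=1$ for all $j\ge3$. By Lidskii's theorem, the eigenvalues of such an $M$ satisfy
$$
\sum_k\frac{\lambda_k^3}{1-\zeta\lambda_k}=\frac1{1-\zeta}
$$
for small $\zeta$. Comparing poles, we see that $1$ is the only nonzero eigenvalue and that it is algebraically simple. Its Riesz projection $\Pi_M$ has rank one, and
$$
M^L-\Pi_M=\frac1{2\pi i}\int_{|\zeta|=1/2}\zeta^{L-3}M^3(\zeta-M)^{-1}\,d\zeta\qquad(L\ge3).
$$
The resolvent is bounded on the compact set $\K_0\times\{|\zeta|=1/2\}$. Hence we can fix $L$ such that $\|M^L-\Pi_M\|_1<\eps$ for all $M\in\K_0$.

The elements $M$ of $\K$ for which $M^L$ is at trace distance less than $\eps$ from a rank one idempotent form a relatively open set containing $\K_0$. By compactness, for some $J$ this set contains every $M\in\K$ with $|\tr M^j-1|\le1/J$ for $3\le j\le J$. For the last assertion, note that the singular values of $M^L$ after the first add up to at most $\eps$, while $|\tr M^L-1|\le\eps$.
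\end{proof}

The next lemma contains all that we use about the geometry of $X$. The way in which part (c) is obtained from type is known; see Farmer and Johnson \cite{FJ}.

\begin{lemma}\label{lem:blocks}
Suppose that $X$ has an infinite dimensional complemented subspace of nontrivial type, and let $z\in X''$. Then there are $K\ge1$, $q\in\N$ and, for each $k\in\N$, elements $e_k\in X$ and $e_k'\in X'$ and operators $J_k\colon\C^k\to X$ and $T_k\colon X\to\C^k$, all of norm at most $K$, such that:
\begin{enumerate}[\upshape(a)]
\item $e_k'(e_k)=1$ and $T_kJ_k=I$; if $l\ne k$, then $e_l'(e_k)=0$ and $T_lJ_k=0$; and $e_l'J_k=0$, $T_le_k=0$ for all $k,l$.
\item The sequence $(e_k)$ is weakly null, and $z$ annihilates $e_k'$ and the coordinate functionals of $T_k$.
\item $\sum_k|e_k'(x)|^q\le K^q\|x\|^q$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing with the projection, and replacing $z$ by its image, we may assume that $X$ has nontrivial type. By the theorems of Pisier \cite{Pis} and of Figiel and Tomczak-Jaegermann \cite{FT} (see \cite[Chs.~13 and 19]{DJT}), $X'$ has some type $p>1$, and for every $n$ there are operators $J\colon\C^n\to X$ and $T\colon X\to\C^n$ with $TJ=I$ and norms bounded independently of $n$.

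Given finite sets $V\subset X''$ and $W\subset X'$, we may restrict $J$ to the subspace that is orthogonal to $T''(V)$ and annihilated by the functionals $w\circ J$, $w\in W$, and compose $T$ with the orthogonal projection onto it. This costs at most $|V|+|W|$ dimensions. By induction we obtain uniformly bounded operators $\widehat J_k\colon\C^{k+1}\to X$ and $\widehat T_k\colon X\to\C^{k+1}$ with $\widehat T_k\widehat J_k=I$, $\widehat T_l\widehat J_k=0$ for $l\ne k$, and $\widehat T_k''z=0$. Splitting off the first coordinate gives (a) and the assertion about $z$. These properties survive when we pass to a subsequence and drop the surplus coordinates.

Neither $X$ nor $X'$ contains $\ell_1$. By Rosenthal's theorem, in the complex form of \cite{Dor}, we may assume that $(e_k)$ and $(e_k')$ are weakly Cauchy. Keep only the indices $3k$, and replace $e_{3k}$ by $e_{3k}-e_{3k+1}$ and $e_{3k}'$ by $e_{3k}'-e_{3k+2}'$. Then (a) and (b) hold, and $(e_k')$ is weakly null and bounded away from zero.

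By the Brunel--Sucheston theorem, a subsequence of $(e_k')$ has an unconditional spreading model \cite{BL}. So we may assume that, for a fixed $C$ and all $k$, any family of at most $2^k$ terms with indices at least $k$ is $C$-unconditional. Given a finite set $A\subset\N$, treat its first $\lceil\log_2|A|\rceil$ elements by the triangle inequality and the others by the type $p$ inequality. This gives
$$
\Big\|\sum_{k\in A}a_ke_k'\Big\|\le C'|A|^{1/p}\qquad\text{whenever }|a_k|=1.
$$
Thus, for $\|x\|\le1$ and $t>0$, at most $(C'/t)^{p/(p-1)}$ indices satisfy $|e_k'(x)|\ge t$. Any integer $q>p/(p-1)$ gives (c), after enlarging $K$.
\end{proof}

\section{Polynomials near the real sphere}\label{sec:sphere}

The aim of this section is the following result. It is essential that $\eta$ does not depend on $\gamma$.

\begin{proposition}\label{prop:sphere}
There are $\eta>0$ and a sequence $\mathbf N=(N_n)$ with the following property. For every $\gamma>1$ there exist $u,u'\in\Seq(\mathbf N)$, $\theta>0$ and a linear functional $\Lambda$ on $\Seq(\mathbf N)$ such that:
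\begin{enumerate}[\upshape(a)]
\item $\max\{|u_n(z)|,|u_n'(z)|\}\ge\theta$ for all $n$ and all $z\in\C^{N_n}$ with $\dist(z,\Sph^{N_n-1})\le\eta$.
\item $\Lambda(1)=1$ and $|\Lambda(g)|\le\gamma^{\deg g}|g|_\Sph$ for all $g\in\Seq(\mathbf N)$.
\item $\Lambda(ug)=\Lambda(u'g)=0$ for all $g\in\Seq(\mathbf N)$.
\end{enumerate}
\end{proposition}

A \emph{Gaussian form} of degree $k$ on $\C^N$ is a random polynomial
$$
G(z)=N^{-1/2}\sum_{j_1,\dots,j_k=1}^N g_{j_1\dots j_k}z_{j_1}\cdots z_{j_k}
$$
whose coefficients $g_{j_1\dots j_k}$ are independent real standard Gaussian variables. For real $x$ and $y$ we have $\E\,G(x)G(y)=(x\cdot y)^k/N$.

We use two standard tools \cite{LT}. The first is Gaussian concentration: an $\ell$-Lipschitz function of the coefficients exceeds its mean by $t$ with probability at most $e^{-t^2/2\ell^2}$. The second is the Sudakov--Fernique inequality. For real unit vectors,
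$$
\|x_1\otimes\dots\otimes x_k-y_1\otimes\dots\otimes y_k\|^2\le\sum_j\|x_j-y_j\|^2,
$$
so the real $k$-linear form with coefficients $N^{-1/2}g_{j_1\dots j_k}$ has expected norm at most $k$. Since $\|\re z\|+\|\im z\|\le\sqrt2\|z\|$, it follows that
\begin{equation}\label{eq:gaussnorm}
\E\sup_{\|z\|\le1}|G(z)|\le k2^{k/2}.
\end{equation}
By concentration, the supremum is at most $k2^{k/2}+1$ with probability tending to $1$ as $N\to\infty$.

The next lemma provides a well spread measure on the sphere, together with a polynomial iteration that sends nearby complex points towards real directions.

\begin{lemma}\label{lem:rigid}
There are an even integer $m$ and constants $b,C>0$ and $\eta,c\in(0,1)$ with the following property. For every large $N$ there are an $m$-homogeneous polynomial $G$ on $\C^N$, with real coefficients and bounded by $C$ on the unit ball, and a probability measure $\mu$ on $\Sph^{N-1}$, such that:
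\begin{enumerate}[\upshape(a)]
\item $|G-b|\le N^{-1/2}$ on the support of $\mu$, and
$$
\iint e^{cN(x\cdot y)^2}\,d\mu(x)\,d\mu(y)\le C.
$$
\item Let $\Gamma=\nabla G\colon\C^N\to\C^N$. If $\dist(z,\Sph^{N-1})\le\eta$ and $|G(z)-b|\le\eta$, there is $y\in\R^N$ with $\|y\|\le2$ and $|z\cdot y-1|\le1/10$ such that the iterates of $\Gamma$ satisfy
$$
\Gamma^L(z)=\lambda_L(y+y_L),\qquad \|y_L\|\le2^{-L},\quad|\lambda_L|\ge2^{-m^L}\qquad(L\ge1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=10^{-6}$, $\beta=\sqrt{\log m}$ and $b=(1-\kappa)\beta$, where the even integer $m$ is a sufficiently large absolute constant. Let $G$ be a Gaussian form of degree $m$. We show that the norm bound and (b) hold with probability tending to $1$, and that $\mu$ exists with probability bounded away from $0$.

\emph{Step 1: oscillation near high points.} For $x\in\Sph^{N-1}$ let $V_x=\{v\in\C^N\colon v\cdot x=0\}$ and
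$$
Y_x=\sup\{|G(x+v)-G(x)|\colon v\in V_x,\ \|v\|\le m^{-1/2}\}.
$$
Rotating $x$ to the first basis vector, we see that $Y_x$ is independent of $G(x)$. We also see that the part of degree $k$ of $v\mapsto G(x+v)$ is distributed as $\binom mk^{1/2}$ times the restriction of a Gaussian form of degree $k$. By \eqref{eq:gaussnorm},
$$
\E\,Y_x\le\sum_{k\ge1}\frac{k2^{k/2}}{\sqrt{k!}}=:C_1.
$$
Moreover, $\|(x+v)^{\otimes m}-x^{\otimes m}\|^2=(1+\|v\|^2)^m-1\le2$, so
$$
\Prob(Y_x\ge C_1+t)\le e^{-Nt^2/4}.
$$

Take a $\kappa m^{-1/2}$-net $\mathcal N$ of $\Sph^{N-1}$ with at most $(3\sqrt m/\kappa)^N$ points. For large $m$ we have $|\mathcal N|\le e^{N\beta^2(1/2+\kappa)}$ and $C_1\le\beta/50$. Hence $\Prob(Y_x>3\beta)\le e^{-N\beta^2}$ and, by independence,
$$
\Prob\big(G(x)\ge(1-8\kappa)\beta,\ Y_x>\beta/25\big)\le e^{-N\beta^2(1/2-8\kappa+10^{-4})}.
$$
As $9\kappa<10^{-4}$, with probability tending to $1$ every $x\in\mathcal N$ satisfies
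\begin{equation}\label{eq:net}
Y_x\le3\beta,\qquad\text{and}\qquad Y_x\le\beta/25\ \text{ if }\ G(x)\ge(1-8\kappa)\beta.
\end{equation}

\emph{Step 2: proof of} (b). Assume \eqref{eq:net} and that $|G|\le m2^{m/2}+1$ on the unit ball. Then $G$ is Lipschitz on the ball of radius $2$, with a constant depending only on $m$. So we can choose $\eta\le\kappa m^{-1/2}$, independent of $N$, such that any $z$ as in (b) is within $\eta$ of some $x_0\in\Sph^{N-1}$ with $G(x_0)\ge(1-2\kappa)\beta$.

Take $x\in\mathcal N$ with $\|x_0-x\|\le\kappa m^{-1/2}$. We can write $x_0=t(x+v_0)$ with $1/2\le t\le1$, $v_0\in V_x$ real, and $\|v_0\|\le2\kappa m^{-1/2}$. By homogeneity and the Schwarz lemma,
$$
G(x)\ge G(x+v_0)-2\kappa Y_x\ge G(x_0)-6\kappa\beta\ge(1-8\kappa)\beta.
$$
Thus $Y_x\le\beta/25$.

For $v\in V_x$ with $\|v\|\le\frac12m^{-1/2}$, write $\Gamma(x+v)=\alpha(v)x+w(v)$ with $w(v)\in V_x$. The Cauchy inequality gives $\|w(v)\|\le2\sqrt m\,Y_x$. Euler's identity gives $\alpha(v)=mG(x+v)-v\cdot w(v)$, so
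$$
|\alpha(v)|\ge m(G(x)-2Y_x)\ge\tfrac45m\beta\ge1.
$$
Therefore $h=w/\alpha$ is holomorphic, $\|h(v)\|\le\frac1{10}m^{-1/2}$, and
$$
\Gamma(x+v)=\alpha(v)\,(x+h(v)).
$$
By the Cauchy inequality again, $h$ is a $\frac12$-contraction of $\Delta=\{v\in V_x\colon\|v\|\le\frac14m^{-1/2}\}$ into itself. It maps real vectors to real vectors, so its fixed point $v_*$ is real.

Since $\|z-x\|\le2\kappa m^{-1/2}$, we have $z=\lambda_0(x+v)$ with $|\lambda_0-1|\le2\kappa$ and $v\in\Delta$. Then $\Gamma^L(z)=\lambda_L(x+h^L(v))$, where $|\lambda_{L+1}|\ge|\lambda_L|^{m-1}$. So (b) holds with $y=x+v_*$, because $z\cdot y=\lambda_0(1+v\cdot v_*)$.

\emph{Step 3: the measure.} Let $\sigma$ be the uniform probability on $\Sph^{N-1}$. Let $\chi(x)$ be the indicator of the event $b-N^{-1/2}\le G(x)\le b$, divided by the probability of this event. The density of a standard Gaussian pair with correlation $\varrho\in[0,1)$, divided by the product of its marginal densities, equals
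$$
\frac1{\sqrt{1-\varrho^2}}\exp\frac{2\varrho st-\varrho^2(s^2+t^2)}{2(1-\varrho^2)}\le\frac1{\sqrt{1-\varrho^2}}\exp\frac{\varrho st}{1+\varrho}
$$
at the point $(s,t)$. Write $\omega=x\cdot y$ and apply this to $\sqrt NG(x)$ and $\sqrt NG(y)$, with $\varrho=\omega^m$. For $|\omega|<1$ we get
$$
\E\,\chi(x)\chi(y)\le(1-\omega^2)^{-1/2}\exp\frac{Nb^2\omega^m}{1+\omega^m}.
$$
We claim that, for large $m$,
\begin{equation}\label{eq:entropy}
\frac{b^2\omega^m}{1+\omega^m}\le\frac{1-\kappa}2\log\frac1{1-\omega^2}.
\end{equation}
If $1-\omega^2\le m^{\kappa-1}$, the right side is at least $b^2/2$, which dominates the left side. Otherwise $\omega^{m-2}\le\exp(-m^\kappa/4)$. The left side is then at most $\omega^2(\log m)\exp(-m^\kappa/4)\le\omega^2/4$, and \eqref{eq:entropy} follows again.

Under $\sigma\otimes\sigma$, the density of $\omega$ is at most $\sqrt N(1-\omega^2)^{(N-3)/2}$. Put $c=\kappa/8$ and
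$$
I=\iint e^{cN\omega^2}\chi(x)\chi(y)\,d\sigma(x)\,d\sigma(y).
$$
For $N\ge8/\kappa$, \eqref{eq:entropy} yields
$$
\E\,I\le\sqrt N\int_{-1}^1e^{cN\omega^2}(1-\omega^2)^{\kappa N/2-2}\,d\omega\le\sqrt N\int_\R e^{-cN\omega^2}d\omega=\sqrt{\pi/c}=:C_2.
$$
The variable $Z=\int\chi\,d\sigma$ satisfies $\E Z=1$ and $\E Z^2\le C_2$. By the Paley--Zygmund and Markov inequalities, with probability at least $1/(8C_2)$ we have both $Z\ge1/2$ and $I\le8C_2^2$. In that case $d\mu=Z^{-1}\chi\,d\sigma$ satisfies (a).
\end{proof}

From now on, $G$, $\Gamma$ and $\mu$ are fixed for each large $N$. Let $H$ be a Gaussian form of degree $3$ on $\C^N$. For $t\in\C$ and $x\in\Sph^{N-1}$ define
$$
W_t(x)=e^{NtH(x)-Nt^2/2}=\sum_{k\ge0}\frac{(\sqrt N\,t)^k}{k!}\,h_k\big(\sqrt NH(x)\big),
$$
where the $h_k$ are the Hermite polynomials. Let $W_{t,d}$ be the sum of the terms with $k\le d$. It is a polynomial of degree at most $d$ in $t$, and $W_{t,0}=1$. Finally, put $t_0=\sqrt{c/2}$ and
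$$
A_L(z)=H(\Gamma^L(z)),\qquad B_L(z)=(z\cdot\Gamma^L(z))^3.
$$

\begin{lemma}\label{lem:tilt}
Fix $d\ge0$, $L\ge1$ and $t\in\C$ with $|t|\le t_0$. The following quantities tend to $0$ in probability as $N\to\infty$:
\begin{enumerate}[\upshape(a)]
\item $\sup_g\big|\int g\,(W_t-W_{t,d})\,d\mu\big|$, where $g$ runs over all polynomials of degree at most $d$ with $|g|\le1$ on $\Sph^{N-1}$.
\item $\int|A_L-tB_L|\,W_t\,d\mu$, provided that $t$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le l\le d$ consider the random tensor
$$
\Theta_l=\int x^{\otimes l}(W_t-W_{t,d})(x)\,d\mu(x).
$$
A standard Gaussian pair with correlation $\varrho$ satisfies $\E\,h_j(\xi)h_k(\xi')=\delta_{jk}\,k!\,\varrho^k$. Hence, writing again $\omega=x\cdot y$,
\begin{align*}
\E\|\Theta_l\|^2&=\iint\omega^l\sum_{k>d}\frac{(|t|^2N\omega^3)^k}{k!}\,d\mu\,d\mu\\
&\le\iint|\omega|^l(N|\omega|^3)^{d+1}e^{cN\omega^2/2}\,d\mu\,d\mu\le C_d\,N^{-(l+d+1)/2}.
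\end{align*}
In the last step we used Lemma~\ref{lem:rigid}(a) and the fact that every power of $\sqrt N|\omega|$ is bounded by a constant times $e^{cN\omega^2/2}$. Thus $\E\big(N^l\|\Theta_l\|^2\big)\le C_dN^{-1/2}$.

Let $g$ be as in (a). Its even and odd parts are bounded by $1$ on the sphere. After multiplying their terms by powers of $x\cdot x$, each agrees there with a homogeneous polynomial of some degree $l\le d$. By polarization, the $N^l$ entries of the corresponding symmetric tensor are bounded by $e^d$. So the quantity in (a) is at most $2e^d\max_{l\le d}N^{l/2}\|\Theta_l\|$, which proves (a).

For (b), fix $x\in\Sph^{N-1}$. The vector $y=\Gamma^L(x)$ is real, does not depend on $H$, and has norm bounded by a constant $C_L$. For real $t$, the probability measure $W_t(x)\,d\Prob$ is obtained by translating the Gaussian coefficients of $H$ by $t\sqrt N\,x^{\otimes3}$. Under it, $H(y)$ has mean $t(x\cdot y)^3$ and variance $\|y\|^6/N$. Hence
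$$
\E\big(|A_L(x)-tB_L(x)|\,W_t(x)\big)\le C_L^3N^{-1/2},
$$
and we integrate with respect to $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Let $\mathcal T$ be the set of points of the disk $|t|\le t_0$ with rational real and imaginary parts. Lemma~\ref{lem:tilt} gives countably many quantities as $d$, $L$ and $t\in\mathcal T$ vary. So we can choose dimensions $N_n\to\infty$ and realizations $H_n$ of $H$, uniformly bounded on the unit balls, along which all these quantities tend to $0$. We now regard $G$, $A_L$ and $B_L$ as elements of $\Seq(\mathbf N)$, and we write $\mu_n$, $W^n_t$ and $W^n_{t,d}$ for the objects in dimension $N_n$. The number $\eta$ is that of Lemma~\ref{lem:rigid}.

Fix a free ultrafilter $\U$ on $\N$. For $g\in\Seq(\mathbf N)$ with $d=\deg g$, consider
$$
p_n(t)=\int g_nW^n_{t,d}\,d\mu_n,
$$
a polynomial of degree at most $d$. By Lemma~\ref{lem:tilt}(a), $p_n(t)-\int g_nW_t^n\,d\mu_n\to0$ for each $t\in\mathcal T$, and also $\int W_t^n\,d\mu_n\to1$. For real $t$ the weight $W^n_t$ is positive, so
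$$
\limsup_n|p_n(t)|\le|g|_\Sph\qquad(t\in\mathcal T\cap\R).
$$
Using $d+1$ such points, we see that the coefficients of the $p_n$ are bounded. Therefore
$$
\Lambda_t(g):=\lim_\U\int g_nW_t^n\,d\mu_n\qquad(t\in\mathcal T)
$$
exists. It is linear in $g$, and in $t$ it is the restriction of a polynomial of degree at most $d$, bounded by $|g|_\Sph$ on $[-t_0,t_0]$.

Given $\gamma>1$, choose a rational $\delta\in(0,t_0)$ with $e^{\delta/t_0}\le\gamma$, and put $\Lambda=\Lambda_{i\delta}$. Bernstein's inequality for the growth of a polynomial off an interval gives
$$
|\Lambda(g)|\le\Big(\delta/t_0+\sqrt{1+\delta^2/t_0^2}\Big)^d|g|_\Sph\le\gamma^d|g|_\Sph .
$$
As $\Lambda(1)=1$, (b) holds.

Define $u=G-b$ and $u'=A_L-i\delta B_L$, with $L$ to be chosen. By Lemmas~\ref{lem:rigid}(a) and \ref{lem:tilt}(b), for every $g$ the polynomials
$$
t\mapsto\Lambda_t(ug)\qquad\text{and}\qquad t\mapsto\Lambda_t(A_Lg)-t\Lambda_t(B_Lg)
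$$
vanish on $\mathcal T\cap\R$. So they vanish at $i\delta$, which is (c).

Finally, suppose that $\dist(z,\Sph^{N_n-1})\le\eta$ and $|u_n(z)|\le\eta$. By Lemma~\ref{lem:rigid}(b),
$$
\lambda_L^{-3}u_n'(z)=H_n(y+y_L)-i\delta\,(z\cdot(y+y_L))^3 .
$$
This differs from $H_n(y)-i\delta(z\cdot y)^3$ by at most $C'2^{-L}$, where $C'$ does not depend on $n$, $z$ or $L$. Since $H_n(y)$ is real and $\re(z\cdot y)^3\ge1/2$, the latter number has modulus at least $\delta/2$. Choose $L$ with $C'2^{-L}\le\delta/4$. Then (a) holds with $\theta=\min\{\eta,2^{-3m^L}\delta/4\}$.
\end{proof}

\section{Euclidean balls of large radius}\label{sec:large}

We now state the finite dimensional form of our result. The radius $r$ in (a) is arbitrary, while the radius in (b) is fixed.

\begin{theorem}\label{thm:euclid}
For every $r\ge1$ there are a sequence $\mathbf D=(D_n)$, elements $f_1,\dots,f_k$ of $\Seq(\mathbf D)$, a number $\theta>0$ and a nonzero homomorphism $\phi\colon\Seq(\mathbf D)\to\C$ such that:
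\begin{enumerate}[\upshape(a)]
\item $\max_j|f_{j,n}(y)|\ge\theta$ for all $n$ and all $y\in\C^{D_n}$ with $\|y\|\le r$.
\item $|\phi(g)|\le|g|_6$ for all $g\in\Seq(\mathbf D)$.
\item $\phi(f_j)=0$ for all $j$, and $\phi(g)=0$ whenever all the $g_n$ are linear forms.
\end{enumerate}
\end{theorem}

It is obtained by combining Proposition~\ref{prop:sphere} with the following lemma.

\begin{lemma}\label{lem:extract}
Given $r\ge1$ and $\eta>0$, there are $s,k\in\N$ and $\theta>0$ with the following property. For every $N$, with $D=(N+1)^{2s}$, there are polynomial maps
$$
\Psi\colon\C^N\to\C^D,\qquad\Xi\colon\C^D\to\C^N,\qquad Q\colon\C^D\to\C^k,
$$
whose degrees and suprema on the unit balls are bounded independently of $N$, such that:
\begin{enumerate}[\upshape(a)]
\item $\Psi$ has degree $2s$, and for $x\in\Sph^{N-1}$ we have $\|\Psi(x)\|=1$, $\Xi(\Psi(x))=x$ and $Q(\Psi(x))=0$.
\item If $\|z\|\le r$ and $\max_j|Q_j(z)|\le\theta$, then $\dist(\Xi(z),\Sph^{N-1})\le\eta$.
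\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=\min\{\eta/6,1/16\}$, and let $L$ and $J$ be given by Lemma~\ref{lem:traces} for $r$ and $\eps$. Choose $s$ so that $2Lr^L/\sqrt s\le\eps$, and put $\theta=\min\{\eps,1/J\}$.

Let $V=\C\oplus\C^N$ and identify $\C^D$ with $V^{\otimes2s}$. The rule $\alpha\otimes\alpha'\mapsto\alpha(\alpha')^T$, for $\alpha,\alpha'\in V^{\otimes s}$, identifies $V^{\otimes2s}$ isometrically with the Hilbert--Schmidt operators on $V^{\otimes s}$. For $z\in\C^D$, let $z^\circ$ be its average over all permutations of the $2s$ factors, and let $M(z)$ be the operator corresponding to $z^\circ$. Then $\|M(z)\|_2\le\|z\|$.

If $a$ is a real symmetric matrix on $V$, let $a_j$ denote its action on the $j$-th tensor factor. Let $\overline a=\frac1s\sum_{j=1}^sa_j$, a self-adjoint operator on $V^{\otimes s}$ of norm at most $\|a\|$. The commutator $[\overline a,M(z)]$ corresponds to the tensor
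$$
\frac1s\sum_{j=1}^s(a_j-a_{s+j})z^\circ .
$$
Its $s$ summands are pairwise orthogonal. Indeed, the exchange of the factors $j$ and $s+j$ is unitary, changes the sign of the $j$-th summand and fixes the others. Therefore
\begin{equation}\label{eq:commutator}
\|[\overline a,M(z)]\|\le\frac{2\|a\|\|z\|}{\sqrt s}.
\end{equation}

For $v\in\R^N$ let $a(v)=\left(\begin{smallmatrix}0&v^T\\ v&0\end{smallmatrix}\right)$, which has norm $\|v\|$. Define $\Psi$ and $\Xi$ by
$$
\Psi(x)=\Big(\frac{(1,x)}{\sqrt2}\Big)^{\otimes2s},\qquad v\cdot\Xi(z)=\tr\big(\overline{a(v)}\,M(z)^L\big)\quad(v\in\R^N).
$$
Let the components of $Q$ be $\tr M(z)^j-1$, for $3\le j\le J$, and $\Xi(z)\cdot\Xi(z)-1$. The bounds are independent of $N$ because $\|M(z)^j\|_1\le\|z\|^j$ for $j\ge2$.

If $x\in\Sph^{N-1}$ and $w=(1,x)/\sqrt2$, then $M(\Psi(x))$ is the orthogonal projection onto the real unit vector $w^{\otimes s}$. Hence $v\cdot\Xi(\Psi(x))=w\cdot a(v)w=v\cdot x$, and (a) follows.

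Now let $z$ be as in (b) and put $M=M(z)$. We regard $V^{\otimes s}$ as a subspace of $\ell_2$, extending operators by zero. Lemma~\ref{lem:traces} gives a rank one idempotent $\Pi$ with $\|M^L-\Pi\|_1\le\eps$. Let $v\in\Sph^{N-1}$ and $a=a(v)$. By \eqref{eq:commutator},
$$
\|[\overline a,\Pi]\|\le2\eps+Lr^{L-1}\|[\overline a,M]\|\le3\eps .
$$
Take a unit vector $\xi$ in the range of $\Pi$. Since $\Pi$ has rank one, $\Pi\overline a\xi=\tr(\overline a\Pi)\xi$, and so
$$
\|\overline a\xi-\tr(\overline a\Pi)\,\xi\|=\|[\overline a,\Pi]\xi\|\le3\eps .
$$
As $\overline a$ is self-adjoint, taking the inner product with $\xi$ gives $|\im\tr(\overline a\Pi)|\le3\eps$. Thus $|\im(v\cdot\Xi(z))|\le4\eps$ for every $v\in\Sph^{N-1}$, that is, $\|\im\Xi(z)\|\le4\eps$. Together with $|\Xi(z)\cdot\Xi(z)-1|\le\eps$, this gives
$$
\big|\|\re\Xi(z)\|^2-1\big|\le\eps+16\eps^2\le2\eps .
$$
Hence $\dist(\Xi(z),\Sph^{N-1})\le6\eps\le\eta$.
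\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Take $\eta$ and $\mathbf N$ from Proposition~\ref{prop:sphere}. Apply Lemma~\ref{lem:extract} with $r+3$ and $\eta$, and put $D_n=(N_n+1)^{2s}$. Now that $s$ is known, let $\gamma=2^{1/2s}$ and take $u$, $u'$ and $\Lambda$ from Proposition~\ref{prop:sphere}.

Let $f_1^0,\dots,f_k^0\in\Seq(\mathbf D)$ be the list formed by the components of $Q$, together with $u\circ\Xi$ and $u'\circ\Xi$. By Lemma~\ref{lem:extract}(b) and Proposition~\ref{prop:sphere}(a), there is $\theta>0$ such that $\max_j|f^0_{j,n}(y)|\ge\theta$ for all $n$ and all $\|y\|\le r+3$.

Define $\Lambda'(g)=\Lambda(g\circ\Psi)$ on $\Seq(\mathbf D)$. By Proposition~\ref{prop:sphere}(b), $\Lambda$ depends only on restrictions to the real spheres. So Lemma~\ref{lem:extract}(a) and Proposition~\ref{prop:sphere}(c) show that $\Lambda'$ vanishes on the ideal generated by the $f_j^0$. If $g=\sum_lg^{(l)}$ is the decomposition into homogeneous parts, then
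$$
|\Lambda'(g)|\le\sum_l\gamma^{2sl}|g^{(l)}|_1\le\sum_l(2/3)^l|g|_3\le3|g|_3 .
$$
Since $\Lambda'(1)=1$, the $f_j^0$ generate a proper ideal in the Banach algebra obtained by completing $\Seq(\mathbf D)$ with respect to $|\cdot|_3$. Hence there is a nonzero homomorphism $\phi_0$ with $|\phi_0(g)|\le|g|_3$ and $\phi_0(f_j^0)=0$ for all $j$.

It remains to deal with the linear forms. The sets $A\subset\N$ with $\phi_0(\mathbf 1_A)=1$ form a free ultrafilter $\mathcal V$, and
$$
|\phi_0(g)|\le\lim_{\mathcal V}\sup_{\|y\|\le3}|g_n(y)|.
$$
In particular, $\phi_0$ acts on sequences of constants as $\lim_{\mathcal V}$. On sequences of linear forms it defines a functional of norm at most $3$ on the Hilbert space ultraproduct $(\C^{D_n})_{\mathcal V}$. By the Riesz theorem there are $w_n\in\C^{D_n}$ with $\|w_n\|\le3$ such that $\phi_0(g)=\lim_{\mathcal V}g_n(w_n)$ whenever all the $g_n$ are linear. Then
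$$
\phi(g)=\phi_0\big((g_n(\,\cdot-w_n))_n\big),\qquad f_{j,n}=f_{j,n}^0(\,\cdot+w_n)
$$
satisfy (a), (b) and (c).
\end{proof}

\section{The corona, the fibers and the Gleason parts of $\M(\A_u(B_X))$}\label{sec:corona}

We state the main result first. Its proof rests on Proposition~\ref{prop:perturb} below.

\begin{theorem}\label{thm:main}
Let $X$ be a complex Banach space with an infinite dimensional complemented subspace of nontrivial type. Then the homomorphisms that are not limits of any bounded net of point evaluations form a dense $G_\delta$ subset of $\M(\A_u(B_X))$, and also of the fiber $\M_z$ for every $z\in B_{X''}$. In particular, the corona of $\A_u(B_X)$ is a dense open subset of $\M(\A_u(B_X))$.
\end{theorem}

Throughout this section $X$ is as in the theorem. We show that every homomorphism can be pushed out of $\Ev_r$ by a small perturbation that keeps it in its fiber.

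\begin{proposition}\label{prop:perturb}
Let $\psi\in\M(\H_b(X))$, $0<\eps\le1$ and $r\ge1$. Then there is $\varphi\in\M(\H_b(X))$ such that:
\begin{enumerate}[\upshape(a)]
\item $\pi(\varphi)=\pi(\psi)$ and $R(\varphi)\le R(\psi)+\eps$.
\item $|\varphi(f)-\psi(f)|\le\sup_{\|v\|\le\eps}\|\tau_vf-f\|_{R(\psi)B_X}$ for all $f\in\H_b(X)$.
\item There are continuous polynomials $P_1,\dots,P_l$ with $\varphi(P_j)=0$ for all $j$ and $\inf_{\|x\|\le r}\sum_j|P_j(x)|>0$. In particular, $\varphi\notin\Ev_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:blocks} with $z=\pi(\psi)$, and put $\lambda=\eps/(7K)$ and $r'=Kr/\lambda$. Take $\mathbf D$, $f_1,\dots,f_k$, $\theta$ and $\phi$ from Theorem~\ref{thm:euclid} for the radius $r'$. Let $C$ be a bound for all the $f_{j,n}$ on the balls of radius $r'$. Take $L$ and $J$ from Lemma~\ref{lem:traces} for the radius $(r')^q$ and the error $\eps'=\min\{1/4,\theta/(4C)\}$.

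\emph{The polynomials.} Let $\nu\colon\N\to\N$ be strictly increasing with $\nu(n)\ge D_n$. Let $T^n$ consist of the first $D_n$ coordinates of $T_{\nu(n)}$, and let $J^n$ be the restriction of $J_{\nu(n)}$ to $\C^{D_n}$. Put $d_n(x)=(e'_{\nu(n)}(x)/\lambda)^q$ and
\begin{align*}
S_l(x)&=\sum_nd_n(x)^l&&(3\le l\le J),\\
F_j(x)&=\sum_nd_n(x)^Lf_{j,n}(T^nx/\lambda)&&(1\le j\le k).
\end{align*}
By Lemma~\ref{lem:blocks}(c), these are continuous polynomials on $X$.

Let $\|x\|\le r$, so that $\sum_n|d_n(x)|\le(r')^q$ and $\|T^nx/\lambda\|\le r'$. Suppose that $|S_l(x)-1|\le1/J$ for all $l$. By Lemma~\ref{lem:traces} there is $n_0$ with $|d_{n_0}(x)|^L\ge1/2$ and $\sum_{n\ne n_0}|d_n(x)|^L\le\eps'$. Choosing $j$ with $|f_{j,n_0}(T^{n_0}x/\lambda)|\ge\theta$, we get $|F_j(x)|\ge\theta/2-C\eps'\ge\theta/4$. Therefore
\begin{equation}\label{eq:lower}
\max_{l,j}\{|S_l(x)-1|,|F_j(x)|\}\ge\theta':=\min\{1/J,\theta/4\}\qquad(\|x\|\le r).
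\end{equation}

The constant $\theta'$ does not depend on $\nu$. Take admissible maps $\nu_1,\nu_2,\dots$ with pairwise disjoint ranges. Fix one of the polynomials $S_l$, $F_j$, and let $F^{[h]}$ be its version built with $\nu_h$. By Lemma~\ref{lem:blocks}(c), $\sum_h|F^{[h]}|$ is bounded on bounded sets. Applying $\psi$ to finite combinations with unimodular coefficients gives $\sum_h|\psi(F^{[h]})|<\infty$. So we can fix $\nu$ in such a way that
\begin{equation}\label{eq:small}
|\psi(S_l)|\le\theta'/2\quad\text{and}\quad|\psi(F_j)|\le\theta'/2\qquad\text{for all }l,j.
\end{equation}

\emph{The homomorphism.} For $y\in\C^{D_n}$ let $v_n(y)=\lambda(e_{\nu(n)}+J^ny)$. Note that $\|v_n(y)\|\le\eps$ when $\|y\|\le6$. If $P$ is a continuous polynomial on $X$, the functions
$$
P^\sharp_n(y)=\psi(\tau_{v_n(y)}P)
$$
form an element $P^\sharp$ of $\Seq(\mathbf D)$, and $P\mapsto P^\sharp$ is a unital homomorphism. Put $\varphi(P)=\phi(P^\sharp)$. By Theorem~\ref{thm:euclid}(b),
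$$
|\varphi(P)|\le\|P\|_{(R(\psi)+\eps)B_X}\quad\text{and}\quad|\varphi(P)-\psi(P)|\le\sup_{\|v\|\le\eps}|\psi(\tau_vP-P)|.
$$
So $\varphi$ extends to a homomorphism of $\H_b(X)$ with $R(\varphi)\le R(\psi)+\eps$ that satisfies (b).

For $x'\in X'$ we have
$$
(x')^\sharp_n(y)=\psi(x')+\lambda x'(e_{\nu(n)})+\lambda x'(J^ny).
$$
The second term tends to $0$ and the third is linear in $y$. So $\phi$ annihilates both, and $\varphi(x')=\psi(x')$. This proves (a).

Let $F$ be one of the $S_l$, $F_j$, and let $F_{(n)}$ be the $n$-th term of the series defining it. By Lemma~\ref{lem:blocks}(a), translation by $v_n(y)$ changes no other term, so
$$
\tau_{v_n(y)}F-F=\tau_{v_n(y)}F_{(n)}-F_{(n)}.
$$
Now $F_{(n)}$ is a polynomial in finitely many functionals that $\psi$ annihilates, and $F_{(n)}(0)=0$. Hence $F_n^\sharp(y)=\psi(F)+F_{(n)}(v_n(y))$. Since $d_n(v_n(y))=1$ and $T^nv_n(y)=\lambda y$, we obtain
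$$
\varphi(S_l)=\psi(S_l)+1,\qquad\varphi(F_j)=\psi(F_j)+\phi(f_j)=\psi(F_j).
$$
By \eqref{eq:lower} and \eqref{eq:small}, the polynomials $S_l-\varphi(S_l)$ and $F_j-\varphi(F_j)$ satisfy (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\M(\A_u(B_X))$ and $\M_z$ are compact, and each $\Ev_r$ is closed. By Baire's theorem, it is enough to show that the complement of $\Ev_r$ is dense in each of them, for every $r\in\N$.

Let $\psi\in\M(\A_u(B_X))$, $z\in B_{X''}$ and $0<t<1$. Define
\begin{equation}\label{eq:shrink}
\psi_t(f)=\psi\big(x\mapsto\widetilde f(tx+(1-t)z)\big)\qquad(f\in\H_b(X)).
\end{equation}
This is a homomorphism with $R(\psi_t)\le tR(\psi)+(1-t)\|z\|<1$, and it belongs to $\M_z$ if $\psi$ does. Since $\widetilde f$ is uniformly continuous on bounded sets, $\psi_t\to\psi$ as $t\to1$. Now apply Proposition~\ref{prop:perturb} to $\psi_t$ with $\eps<1-R(\psi_t)$. It gives elements of $\M(\A_u(B_X))\setminus\Ev_r$, in the same fiber as $\psi_t$, that converge to $\psi_t$ as $\eps\to0$.
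\end{proof}

The same argument works for the Gleason metric, as long as the radius stays below $1$.

\begin{corollary}\label{cor:gleason}
For every $z\in B_{X''}$, the evaluation $\delta_z$ is the limit, in the Gleason metric, of a sequence of remote homomorphisms in $\M_z\cap\GP(\delta_0)$.
\end{corollary}

\begin{proof}
Fix $\rho$ with $\|z\|<\rho<1$. The set $\Omega=\{\psi\in\M_z\colon R(\psi)\le\rho\}$ contains $\delta_z$ and is complete for the Gleason metric. Each $\Omega\cap\Ev_r$ is closed in it. If $\|f\|_{B_X}\le1$, then $\widetilde f$ is Lipschitz with constant $1/(1-\rho)$ on the closed ball of radius $\rho$ of $X''$. Thus, for $\psi\in\Omega$, the homomorphism \eqref{eq:shrink} satisfies
$$
R(\psi_t)<\rho\qquad\text{and}\qquad\|\psi_t-\psi\|\le\frac{2(1-t)}{1-\rho}.
$$
For small $\eps$, Proposition~\ref{prop:perturb} gives $\varphi\in\Omega\setminus\Ev_r$ with $\|\varphi-\psi_t\|\le\eps/(1-\rho)$. By Baire's theorem, the remote homomorphisms are dense in $\Omega$. Those close to $\delta_z$ lie in $\GP(\delta_z)$, which equals $\GP(\delta_0)$ by \cite[Prop.~1.1]{ADLM}.
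\end{proof}

Since there is no restriction on the ratio $r/\eps$, the shape of the domain plays no role.

\begin{corollary}\label{cor:domains}
Let $U\subset X$ be a nonempty bounded open set. Then there are continuous polynomials $P_1,\dots,P_l$ with $\inf_{x\in U}\sum_j|P_j(x)|>0$ such that $\sum_jP_jg_j=1$ has no solution $g_1,\dots,g_l\in\H^\infty(U)$. In particular, the evaluations at points of $U$ are not dense in $\M(\H^\infty(U))$.
\end{corollary}

\begin{proof}
After a translation, $2\eps B_X\subset U\subset rB_X$ for some $0<\eps\le1\le r$. Apply Proposition~\ref{prop:perturb} to $\psi=\delta_0$. The Taylor series at $0$ of a function in $\H^\infty(U)$ converges uniformly on the closed ball of radius $\eps$, and $R(\varphi)\le\eps$. So $\varphi$ extends to a homomorphism of $\H^\infty(U)$, and it annihilates every $P_j$.
\end{proof}

\begin{remark}
\rm The corona also contains analytic structure. Let $\varphi\in\M_0$ be remote and put $\varphi^\lambda(f)=\varphi(x\mapsto f(\lambda x))$. Then $\lambda\mapsto\varphi^\lambda$ is an analytic map from the unit disk $\D$ into $\M_0\cap\GP(\delta_0)$, with $\varphi^0=\delta_0$. For $\lambda\ne0$ the homomorphism $\varphi^\lambda$ is remote, because $\varphi^\lambda\in\Ev_r$ would give $\varphi\in\Ev_{r/|\lambda|}$.
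\end{remark}

\section{Final comments and open questions}\label{sec:final}

The assertion about fibers in Theorem~\ref{thm:main} cannot be extended to points of the sphere. For uniformly convex $X$ and $\|z\|=1$, the fiber over $z$ is $\{\delta_z\}$; see \cite[Sect.~3]{DLM}. Some hypothesis on $X$ is needed as well, and reflexivity is not enough. On $c_0$, and on Tsirelson's original space \cite{AAD}, the polynomials of finite type are dense in $\A_u(B_X)$, so the corona is empty.

Our proof uses the space only through Lemma~\ref{lem:blocks}. It does not apply to $\ell_1$ or to $\ell_\infty$, which contain no uniformly complemented Euclidean spaces of growing dimension.

\medskip
\textbf{Open problem 1.} Characterize the Banach spaces $X$ for which $\H_b(X)$ has remote homomorphisms. In particular, decide whether $\ell_\infty$ is one of them.
\medskip

The number of polynomials in Corollary~\ref{cor:domains} depends on $U$, because Lemma~\ref{lem:traces} needs more traces as the radius grows. For the same reason, we detect a remote homomorphism with infinitely many polynomials, a finite family for each radius.

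\medskip
\textbf{Open problem 2.} Decide whether there are finitely many functions in $\H_b(\ell_2)$ that generate a proper ideal, although the sum of their moduli is bounded away from zero on every bounded set.
\medskip

Finally, the polynomials of Section~\ref{sec:sphere} are chosen at random, and their degrees are very large.

\medskip
\textbf{Open problem 3.} Find explicit polynomials that witness the failure of the corona theorem for $\A_u(B_{\ell_2})$, and determine the least degree for which this is possible.

\end{document}
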